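\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}

\DeclareMathOperator{\Id}{id}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\ot}[2]{\mathbin{{}_{#1}{\otimes}_{#2}}}
\newcommand{\fp}[2]{\mathbin{{}_{#1}{\ast}_{#2}}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}
\newcommand{\bigket}[1]{\big|\,#1\,\big\rangle_{12}}

\title{The legs of a regular $C^{*}$-pseudo-multiplicative unitary:\\ a short proof}
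\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Timmermann's theorem that the legs of a regular $C^{*}$-pseudo-multiplicative unitary are concrete Hopf $C^{*}$-bimodules. The relations that place the comultiplication in the fiber product are proved first, and one of them already implies that the leg is a $C^{*}$-algebra. The separate proofs that the legs are closed under products and under adjoints are no longer needed.
\end{abstract}

\section{Introduction}

By a theorem of Baaj and Skandalis \cite{BS}, the two spaces of slices of a regular multiplicative unitary, called its legs, are Hopf $C^{*}$-algebras. Timmermann extended this theorem from quantum groups to quantum groupoids. Building on work of Vallin \cite{Va} and Enock \cite{En} on von Neumann algebras, he defined $C^{*}$-pseudo-multiplicative unitaries and showed that the legs of a regular one are concrete Hopf $C^{*}$-bimodules \cite[Theorem 4.14]{T1}.

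This article gives a simpler proof of his result, with the same hypotheses and conclusion. Let $V$ be the unitary, $\hA=[\bra{\beta}{2}V\ket{\alpha}{2}]$ its first leg, and $\hD(x)=V^{*}(1\otimes x)V$. There are three main points to prove: $\hA$ is an algebra, $\hA$ is self-adjoint, and $\hD$ maps $\hA$ into a fiber product. We observe that the first two come for free with the third. Regularity leads directly to
\begin{equation}\label{eq:star}
 [\hD(\hA^{*})\ket{\alpha}{2}]=[\ket{\alpha}{2}\hA^{*}], \tag{$\star$}
\end{equation}
one of the relations needed for the fiber product, at a stage where $\hA$ is only known to be a closed subspace. Multiplication on the left by $\bra{\beta}{2}V$ turns \eqref{eq:star} into $\hA=[\hA\hA^{*}]$, and a closed subspace with this property is a $C^{*}$-algebra.

In \cite{T1}, each of the three points has its own application of the pentagon equation and its own commutative diagrams of threefold tensor products (Propositions 4.6 and 4.12, and Lemma 4.13 with the proof of Theorem 4.14). The later account \cite{T2} and the braided version \cite{BR} also establish the algebra structure separately before turning to the regularity of the unitary. Here a single application of the pentagon equation settles all three points. Apart from \eqref{eq:star} and the use made of it, our ingredients come from \cite{T1}, and ultimately from \cite{BS}: the slice formula \eqref{eq:slice}, the relation \eqref{eq:first}, the intertwiners $V^{*}\ket{\alpha}{1}$, the detection of self-adjointness through $[\hA\hA^{*}]$, and the opposite unitary. The analogue of \eqref{eq:star} with $\hA$ in place of $\hA^{*}$ is also in \cite{T1}. That analogue holds without regularity, and our proof does not need it.

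\paragraph{Organization}
Sections \ref{sec:rtp} and \ref{sec:fp} and Subsection \ref{sec:def} recall the definitions of \cite{T1}, with the verifications that make them meaningful, so that no result of that paper is assumed. The legs are defined in Subsection \ref{sec:legs}. The proof of the theorem is in Subsection \ref{sec:reg}.

\paragraph{Preliminaries}
We write $[X]$ for the norm-closed linear span of $X$. Products and adjoints of sets of operators are taken elementwise, and inner products are linear in the second variable. All induced operators below come from the following standard fact; compare \cite[Section 2]{T3}.

\begin{lemma}\label{lem:ext}
Let $S_{i}\in\cL(H,K)$ and $S'_{i}\in\cL(H',K')$ be families of Hilbert space operators whose ranges are total in $K$ and $K'$. If $T\in\cL(H,H')$ satisfies $TS_{i}^{*}S_{j}=S_{i}'^{*}S'_{j}T$ for all $i,j$, there is a unique $\tilde T\in\cL(K,K')$ with $\tilde TS_{i}=S'_{i}T$ for all $i$. Moreover, $\|\tilde T\|\le\|T\|$ and $\tilde T^{*}S'_{i}=S_{i}T^{*}$.
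\end{lemma}
\begin{proof}
The operator $T^{*}T$ commutes with the entries of the positive matrix $(S_{i}^{*}S_{j})$. For finite sums, therefore,
$\|\sum S'_{i}Th_{i}\|^{2}=\sum\langle h_{i}|T^{*}TS_{i}^{*}S_{j}h_{j}\rangle\le\|T\|^{2}\|\sum S_{i}h_{i}\|^{2}$.
The formula for $\tilde T^{*}$ is checked by multiplying on the left by $S_{j}^{*}$.
\end{proof}

\section{Relative tensor products}\label{sec:rtp}

Fix a \emph{$C^{*}$-base} $\fb=(\fH,\fB,\fB^{\dagger})$, that is, a Hilbert space with a commuting pair of nondegenerate $C^{*}$-algebras on it, and put $\fb^{\dagger}=(\fH,\fB^{\dagger},\fB)$. Everything in this section and the next applies equally with $\fb$ and $\fb^{\dagger}$ interchanged.

A \emph{factorization} of a Hilbert space $H$ over $\fb$ is a closed subspace $\gamma\subseteq\cL(\fH,H)$ such that $[\gamma^{*}\gamma]=\fB$, $[\gamma\fB]=\gamma$ and $[\gamma\fH]=H$. By Lemma \ref{lem:ext}, the rule $\rho_{\gamma}(b)\xi=\xi b$, $\xi\in\gamma$, defines a representation of $\fB^{\dagger}$ on $H$. If $\epsilon$ is a factorization of $L$ over the same base, we put
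\[
 \cL(H_{\gamma},L_{\epsilon})=\{T\in\cL(H,L)\mid T\gamma\subseteq\epsilon,\ T^{*}\epsilon\subseteq\gamma\},
 \qquad \cL(H_{\gamma})=\cL(H_{\gamma},H_{\gamma}).
\]
These operators intertwine $\rho_{\gamma}$ and $\rho_{\epsilon}$. Two factorizations $\gamma,\gamma'$ of $H$, each over $\fb$ or $\fb^{\dagger}$, are \emph{compatible}, in symbols $\gamma\perp\gamma'$, if $[(\operatorname{im}\rho_{\gamma})\gamma']=\gamma'$ and $[(\operatorname{im}\rho_{\gamma'})\gamma]=\gamma$. In that case $\operatorname{im}\rho_{\gamma'}\subseteq\cL(H_{\gamma})$, so the two representations commute.

\paragraph{Two factors}
Let $\gamma$ be a factorization of $H$ over $\fb$ and $\delta$ one of $K$ over $\fb^{\dagger}$. The Hilbert space $H\ot{\gamma}{\delta}K$ is the separated completion of the algebraic tensor product $\gamma\odot\fH\odot\delta$ for the form
\[
 \langle\xi\odot\zeta\odot\eta\,|\,\xi'\odot\zeta'\odot\eta'\rangle=\langle\zeta|\xi^{*}\xi'\eta^{*}\eta'\zeta'\rangle;
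\]
it is the internal tensor product $\gamma\otimes_{\rho_{\delta}}K$ of \cite[Chapter 4]{La}. For $\xi\in\gamma$ and $\eta\in\delta$, the \emph{kets} $\ket{\xi}{1}\colon K\to H\ot{\gamma}{\delta}K$ and $\ket{\eta}{2}\colon H\to H\ot{\gamma}{\delta}K$ send $\eta\zeta$ and $\xi\zeta$, respectively, to the class of $\xi\odot\zeta\odot\eta$. Their adjoints are written $\bra{\xi}{1}$ and $\bra{\eta}{2}$. By construction, for $b\in\fB^{\dagger}$,
\begin{equation}\label{eq:kets}
\begin{aligned}
 \ket{\xi}{1}\eta&=\ket{\eta}{2}\xi, & \ket{\eta b}{2}&=\ket{\eta}{2}\rho_{\gamma}(b),\\
 \bra{\xi}{1}\ket{\xi'}{1}&=\rho_{\delta}(\xi^{*}\xi'), \qquad& \bra{\eta}{2}\ket{\eta'}{2}&=\rho_{\gamma}(\eta^{*}\eta').
\end{aligned}
\end{equation}
Kets depend linearly and contractively on their entries. We denote the two sets of kets by $\ket{\gamma}{1}$ and $\ket{\delta}{2}$; each has total ranges.

For $S\in\cL(H_{\gamma},L_{\epsilon})$ and $T\in\cL(K_{\delta},M_{\phi})$, Lemma \ref{lem:ext} gives operators $S\otimes1$ and $1\otimes T$ with
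\begin{equation}\label{eq:ops}
\begin{aligned}
 (S\otimes1)\ket{\eta}{2}&=\ket{\eta}{2}S, \qquad& (S\otimes1)\ket{\xi}{1}&=\ket{S\xi}{1},\\
 (1\otimes T)\ket{\xi}{1}&=\ket{\xi}{1}T, & (1\otimes T)\ket{\eta}{2}&=\ket{T\eta}{2}.
\end{aligned}
\end{equation}
The left column is the definition, and the right column follows from \eqref{eq:kets}. Both assignments are linear and contractive and respect products and adjoints. Evaluating on $\ket{\delta}{2}$, we find
\begin{equation}\label{eq:rankone}
 1\otimes\eta\eta'^{*}=\ket{\eta}{2}\bra{\eta'}{2}\qquad(\eta,\eta'\in\delta).
\end{equation}

For $\gamma'\perp\gamma$ and $\delta'\perp\delta$, put $\gamma'\lt\delta=[\ket{\delta}{2}\gamma']$ and $\gamma\rt\delta'=[\ket{\gamma}{1}\delta']$. Compatibility and \eqref{eq:kets} give
\begin{equation}\label{eq:cancel}
 [\bra{\delta}{2}(\gamma'\lt\delta)]=\gamma',\qquad[\bra{\gamma}{1}(\gamma\rt\delta')]=\delta'.
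\end{equation}
Hence $\gamma'\lt\delta$ and $\gamma\rt\delta'$ are factorizations of $H\ot{\gamma}{\delta}K$, with representations $\rho_{\gamma'}\otimes1$ and $1\otimes\rho_{\delta'}$, and
\begin{equation}\label{eq:ketmor}
 \ket{\delta}{2}\subseteq\cL\big(H_{\gamma'},(H\ot{\gamma}{\delta}K)_{\gamma'\lt\delta}\big),\qquad
 \ket{\gamma}{1}\subseteq\cL\big(K_{\delta'},(H\ot{\gamma}{\delta}K)_{\gamma\rt\delta'}\big).
\end{equation}

\paragraph{Three factors}
If $\epsilon$ is a factorization of $L$ over the base opposite to that of $\delta'$, we identify
\[
 (H\ot{\gamma}{\delta}K)\ot{\gamma\rt\delta'}{\epsilon}L=H\ot{\gamma}{\delta\lt\epsilon}(K\ot{\delta'}{\epsilon}L)
 \quad\text{via}\quad\ket{\theta}{2}\ket{\xi}{1}k=\ket{\xi}{1}\ket{\theta}{2}k,
\]
where $\xi\in\gamma$, $k\in K$, $\theta\in\epsilon$. On either side, such vectors have inner products $\langle k|\rho_{\delta}(\xi^{*}\xi')\rho_{\delta'}(\theta^{*}\theta')k'\rangle$. The two kinds of kets of a product bracketed as $(H\otimes K)\otimes L$ will be written $\ket{\cdot}{12}$ and $\ket{\cdot}{3}$. Under the identification, $1\otimes\ket{\theta}{2}=\ket{\theta}{3}$ and $\ket{\xi}{1}\otimes1=\ket{\xi}{1}$.

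The \emph{flip} $\Sigma\colon H\ot{\gamma}{\delta}K\to K\ot{\delta}{\gamma}H$ is induced by $\xi\odot\zeta\odot\eta\mapsto\eta\odot\zeta\odot\xi$. It exchanges the two kinds of kets, hence $\lt$ with $\rt$ and $S\otimes1$ with $1\otimes S$. The order of three factors is reversed by $\Sigma(\Sigma\otimes1)$ or $\Sigma(1\otimes\Sigma)$, according to the bracketing. These two maps agree on the vectors displayed above, so reversal respects the identification.

\section{Fiber products and Hopf $C^{*}$-bimodules}\label{sec:fp}

Keep $H,K,\gamma,\delta$ as above. A $C^{*}$-algebra $A\subseteq\cL(H)$ is a \emph{$\gamma$-module} if $(\operatorname{im}\rho_{\gamma})A\subseteq A$. Its \emph{fiber product} with a $\delta$-module $B\subseteq\cL(K)$ is the $C^{*}$-algebra
\[
 A\fp{\gamma}{\delta}B=\big\{T\in\cL(H\ot{\gamma}{\delta}K)\ \big|\ T\ket{\gamma}{1},T^{*}\ket{\gamma}{1}\subseteq[\ket{\gamma}{1}B],\ \ T\ket{\delta}{2},T^{*}\ket{\delta}{2}\subseteq[\ket{\delta}{2}A]\big\}.
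\]
If $A$ is also a $\gamma'$-module, where $\gamma'\perp\gamma$, then \eqref{eq:ops} with $S=\rho_{\gamma'}(b)$ shows that $A\fp{\gamma}{\delta}B$ is a $(\gamma'\lt\delta)$-module. The same holds for $B$, $\delta'$ and $\gamma\rt\delta'$.

Let $D\subseteq\cL(L)$ be an $\epsilon$-module, with $\epsilon$ over $\fb$. A \emph{morphism} $A_{\gamma}\to D_{\epsilon}$ is a $*$-homomorphism $\pi\colon A\to D$ such that
\[
 [I_{\pi}\gamma]=\epsilon,\quad\text{where}\quad I_{\pi}=\{S\in\cL(H_{\gamma},L_{\epsilon})\mid Sa=\pi(a)S\text{ for all }a\in A\}.
\]
The further condition $\pi(a\rho_{\gamma}(b))=\pi(a)\rho_{\epsilon}(b)$ imposed in \cite{T1} is then automatic: both sides give $Sa\rho_{\gamma}(b)$ when composed with $S\in I_{\pi}$, and $[I_{\pi}H]=L$.

The next lemma is the case of the functoriality in \cite{T1,T3} that is needed to formulate coassociativity.

\begin{lemma}\label{lem:functor}
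For each morphism $\pi\colon A_{\gamma}\to D_{\epsilon}$, there is a unique $*$-homomorphism $\pi\ast\Id\colon A\fp{\gamma}{\delta}B\to D\fp{\epsilon}{\delta}B$ with $(\pi\ast\Id)(T)(S\otimes1)=(S\otimes1)T$ for all $T$ and all $S\in I_{\pi}$. Symmetrically, a morphism $\pi$ on the second factor gives $\Id\ast\pi$.
\end{lemma}
\begin{proof}
Let $T\in A\fp{\gamma}{\delta}B$. Each $x\in I_{\pi}^{*}I_{\pi}$ commutes with $A$, so $T(x\otimes1)\ket{\eta}{2}=T\ket{\eta}{2}x=(x\otimes1)T\ket{\eta}{2}$ for $\eta\in\delta$. Thus Lemma \ref{lem:ext} applies to the family $I_{\pi}\otimes1$ and gives a unique $*$-homomorphism $T\mapsto\tilde T$ satisfying the formula. As to its range, $\tilde T\ket{S\xi}{1}=(S\otimes1)T\ket{\xi}{1}\in[\ket{\epsilon}{1}B]$. Next, by \eqref{eq:kets}, the map $\Phi\colon\sum\ket{\eta_{i}}{2}a_{i}\mapsto\sum\ket{\eta_{i}}{2}\pi(a_{i})$ satisfies $\Phi(R)^{*}\Phi(R)=\pi(R^{*}R)$. It therefore extends to a contraction $[\ket{\delta}{2}A]\to[\ket{\delta}{2}D]$, and $\Phi(R)S=(S\otimes1)R$ for $S\in I_{\pi}$. Hence $\tilde T\ket{\eta}{2}=\Phi(T\ket{\eta}{2})\in[\ket{\delta}{2}D]$. The same applies to $T^{*}$.
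\end{proof}

\begin{definition}\label{def:hopf}
Let $\gamma\perp\delta$ be factorizations of $H$ over $\fb$ and $\fb^{\dagger}$, let $A\subseteq\cL(H)$ be a nondegenerate $C^{*}$-algebra which is a $\gamma$-module and a $\delta$-module, and let $\Delta\colon A\to A\fp{\gamma}{\delta}A$ be a $*$-homomorphism. Then $(\fb,H,A,\gamma,\delta,\Delta)$ is a \emph{concrete Hopf $C^{*}$-bimodule} if
\begin{enumerate}
\item[(i)] $A\fp{\gamma}{\delta}A$ is nondegenerate;
\item[(ii)] $\Delta$ is a morphism $A_{\gamma}\to(A\fp{\gamma}{\delta}A)_{\gamma\rt\gamma}$ and $A_{\delta}\to(A\fp{\gamma}{\delta}A)_{\delta\lt\delta}$;
\item[(iii)] $(\Delta\ast\Id)\circ\Delta=(\Id\ast\Delta)\circ\Delta$ as maps into $\cL(H\ot{\gamma}{\delta}H\ot{\gamma}{\delta}H)$.
\end{enumerate}
\end{definition}

These conditions are preserved when the order of the factors is reversed. So the \emph{flipped} tuple $(\fb^{\dagger},H,A,\delta,\gamma,\Sigma\Delta(\cdot)\Sigma)$ is then a concrete Hopf $C^{*}$-bimodule too.

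\section{$C^{*}$-pseudo-multiplicative unitaries}

\subsection{Definition}\label{sec:def}

Let $\alpha,\beta,\hb$ be pairwise compatible factorizations of $H$, with $\alpha$ over $\fb$ and $\beta,\hb$ over $\fb^{\dagger}$. From now on, $\xi,\xi'\in\alpha$, $\eta\in\beta$ and $\theta\in\hb$. Put $H_{s}=H\ot{\hb}{\alpha}H$ and $H_{r}=H\ot{\alpha}{\beta}H$, and let $V\colon H_{s}\to H_{r}$ be a unitary such that
\begin{equation}\label{eq:int}
\begin{aligned}
 V(\alpha\lt\alpha)&=\alpha\rt\alpha,\qquad & V(\hb\rt\beta)&=\hb\lt\beta,\\
 V(\hb\rt\hb)&=\alpha\rt\hb, & V(\beta\lt\alpha)&=\beta\lt\beta.
\end{aligned}
\end{equation}
Consider the spaces
\begin{gather*}
 H_{ss}=H\ot{\hb}{\alpha}H\ot{\hb}{\alpha}H,\qquad H_{rs}=H\ot{\alpha}{\beta}H\ot{\hb}{\alpha}H,\qquad H_{rr}=H\ot{\alpha}{\beta}H\ot{\alpha}{\beta}H,\\
 P=H\ot{\hb}{\alpha\rt\alpha}H_{r},\qquad Q=H_{s}\ot{\alpha\lt\alpha}{\beta}H.
\end{gather*}
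By \eqref{eq:int}, we have unitaries
\[
 H_{ss}\xrightarrow{V_{12}}H_{rs}\xrightarrow{V_{23}}H_{rr},\qquad
 H_{ss}\xrightarrow{V_{23}}P\xrightarrow{V_{13}}Q\xrightarrow{V_{12}}H_{rr},
\]
where $V_{12}=V\otimes1$, $V_{23}=1\otimes V$, and $V_{13}$ is the composite
\[
 P\xrightarrow{F}H_{s}\ot{\hb\rt\beta}{\alpha}H\xrightarrow{V\otimes1}H_{r}\ot{\hb\lt\beta}{\alpha}H\xrightarrow{G}Q.
\]
Here $F=1\otimes\Sigma$ and $G$ exchange the last two factors:
\begin{equation}\label{eq:FG}
 F\ket{\theta}{1}\ket{\xi}{1}=\ket{\xi}{3}\ket{\theta}{1},\qquad G\ket{\xi}{3}\ket{\eta}{2}=\ket{\eta}{3}\ket{\xi}{2}.
\end{equation}
The second formula defines a unitary because $\rho_{\alpha}$ and $\rho_{\hb}$ commute.

\begin{definition}
A unitary $V$ satisfying \eqref{eq:int} is \emph{$C^{*}$-pseudo-multiplicative} if the pentagon equation $V_{23}V_{12}=V_{12}V_{13}V_{23}$ holds. It is \emph{regular} if, in addition, the space $C:=[\bra{\alpha}{1}V\ket{\alpha}{2}]$ equals $[\alpha\alpha^{*}]$.
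\end{definition}

We record what it means that $V_{13}$ ignores the middle factor and acts as $V$ on the outer ones.

\begin{lemma}\label{lem:13}
If $V$ satisfies \eqref{eq:int}, then
\[
 \text{\upshape(i)}\quad V_{13}(1\otimes\ket{\xi}{1})=(\ket{\xi}{2}\otimes1)V,\qquad\qquad
 \text{\upshape(ii)}\quad [V_{13}^{*}\ket{\beta}{3}\ket{\hb}{1}]=[\ket{\hb}{1}\ket{\beta}{2}].
\]
\end{lemma}
\begin{proof}
The formulas \eqref{eq:FG} say that $F(1\otimes\ket{\xi}{1})=\ket{\xi}{3}$ and $G\ket{\xi}{3}=\ket{\xi}{2}\otimes1$, which gives (i). They also imply
\[
 F\ket{\theta}{1}\ket{\eta}{2}=\bigket{\ket{\theta}{1}\eta},\qquad G\bigket{\ket{\eta}{2}\theta}=\ket{\eta}{3}\ket{\theta}{1},
\]
as one sees by composing on the right with $\xi$ and using \eqref{eq:kets}. Now (ii) follows from \eqref{eq:ops} and $V(\hb\rt\beta)=\hb\lt\beta$.
\end{proof}

\subsection{The legs}\label{sec:legs}

Let $V$ be $C^{*}$-pseudo-multiplicative. Its \emph{legs} are the closed subspaces
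\[
 \hA=[\bra{\beta}{2}V\ket{\alpha}{2}],\qquad A=[\bra{\alpha}{1}V\ket{\hb}{1}]
\]
of $\cL(H)$. By \eqref{eq:ketmor} and \eqref{eq:int}, we have $\hA\subseteq\cL(H_{\beta})$, $A\subseteq\cL(H_{\hb})$ and $C\subseteq\cL(H_{\alpha})$. By \eqref{eq:cancel},
\begin{equation}\label{eq:nondeg}
 [\hA\beta]=[\bra{\beta}{2}V(\beta\lt\alpha)]=[\bra{\beta}{2}(\beta\lt\beta)]=\beta.
\end{equation}
The comultiplications are the restrictions of the $*$-homomorphisms
\[
 \hD\colon\cL(H_{\beta})\to\cL(H_{s}),\ x\mapsto V^{*}(1\otimes x)V,\qquad
 \Delta\colon\cL(H_{\hb})\to\cL(H_{r}),\ x\mapsto V(x\otimes1)V^{*}.
\]
As usual, it is enough to study one leg.

\begin{lemma}\label{lem:op}
The unitary $V^{op}=\Sigma V^{*}\Sigma$ is $C^{*}$-pseudo-multiplicative, with $\beta$ and $\hb$ interchanged. Its first leg is $A^{*}$, with comultiplication $\Sigma\Delta(\cdot)\Sigma$. If $V$ is regular, so is $V^{op}$.
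\end{lemma}
\begin{proof}
The flip exchanges $\lt$ and $\rt$, so the relations \eqref{eq:int} for $V^{op}$ are those for $V$ in a different order. Reversing three factors carries the spaces $H_{ss},H_{rs},H_{rr},P,Q$ of $V^{op}$ to the spaces $H_{rr},H_{rs},H_{ss},Q,P$ of $V$, and $V^{op}_{12},V^{op}_{23}$ to $V_{23}^{*},V_{12}^{*}$. By Lemma \ref{lem:13}(i), it carries $V^{op}_{13}$ to an operator $U$ with $U(\ket{\xi}{2}\otimes1)=(1\otimes\ket{\xi}{1})V^{*}$ for all $\xi$, that is, to $V_{13}^{*}$. So the pentagon equation for $V^{op}$ is the adjoint of the one for $V$. The other assertions hold because the flip exchanges the two kinds of kets; in particular, $C$ is replaced by $C^{*}$.
\end{proof}

\subsection{Regularity}\label{sec:reg}

We apply $\hD(\hA^{*})$ to the two kinds of kets of $H_{s}$.

\begin{proposition}\label{prop:key}
For every $C^{*}$-pseudo-multiplicative unitary $V$,
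\begin{align}
 [\hD(\hA^{*})\ket{\hb}{1}]&=[\ket{\hb}{1}\hA^{*}],\label{eq:first}\\
 [\hD(\hA^{*})\ket{\alpha}{2}]&=[(1\otimes C^{*})V^{*}\ket{\beta}{2}].\label{eq:second}
\end{align}
If $V$ is regular, then \eqref{eq:star} holds, that is, $[\hD(\hA^{*})\ket{\alpha}{2}]=[\ket{\alpha}{2}\hA^{*}]$.
\end{proposition}
\begin{proof}
The operators $x=\bra{\xi}{2}V^{*}\ket{\eta}{2}$ are total in $\hA^{*}$. By \eqref{eq:ops} and the pentagon equation,
\begin{equation}\label{eq:slice}
\begin{aligned}
 \hD(x)&=V^{*}\bra{\xi}{3}V_{23}^{*}\ket{\eta}{3}V=\bra{\xi}{3}V_{12}^{*}V_{23}^{*}V_{12}\ket{\eta}{3}\\
 &=\bra{\xi}{3}V_{23}^{*}V_{13}^{*}\ket{\eta}{3}=(1\otimes\bra{\xi}{2}V^{*})\,V_{13}^{*}\ket{\eta}{3}.
\end{aligned}
\end{equation}
The last expression is a composite $H_{s}\to Q\to P\to H_{s}$. Lemma \ref{lem:13}(ii) now gives
\[
 [\hD(\hA^{*})\ket{\hb}{1}]=[(1\otimes\bra{\alpha}{2}V^{*})\ket{\hb}{1}\ket{\beta}{2}]=[\ket{\hb}{1}\hA^{*}].
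\]
Lemma \ref{lem:13}(i) gives $V_{13}^{*}\ket{\eta}{3}\ket{\xi'}{2}=(1\otimes\ket{\xi'}{1})V^{*}\ket{\eta}{2}$, whence
\[
 \hD(x)\ket{\xi'}{2}=\big(1\otimes\bra{\xi}{2}V^{*}\ket{\xi'}{1}\big)V^{*}\ket{\eta}{2}.
\]
This proves \eqref{eq:second}. If $C=[\alpha\alpha^{*}]$, then by \eqref{eq:rankone} the right side of \eqref{eq:second} is $[\ket{\alpha}{2}\bra{\alpha}{2}V^{*}\ket{\beta}{2}]=[\ket{\alpha}{2}\hA^{*}]$.
\end{proof}

\begin{theorem}[{Timmermann \cite[Theorem 4.14]{T1}}]\label{thm:main}
For every regular $C^{*}$-pseudo-multiplicative unitary $V$, the tuples
\[
 (\fb^{\dagger},H,\hA,\hb,\alpha,\hD)\qquad\text{and}\qquad(\fb,H,A,\alpha,\beta,\Delta)
\]
are concrete Hopf $C^{*}$-bimodules.
\end{theorem}
\begin{proof}
\emph{The $C^{*}$-algebra and the fiber product.} By \eqref{eq:star}, \eqref{eq:ops} and \eqref{eq:nondeg},
\begin{equation}\label{eq:cstar}
\begin{aligned}
 {[\hA\hA^{*}]}&=[\bra{\beta}{2}V\ket{\alpha}{2}\hA^{*}]=[\bra{\beta}{2}V\hD(\hA^{*})\ket{\alpha}{2}]\\
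 &=[\bra{\beta}{2}(1\otimes\hA^{*})V\ket{\alpha}{2}]=[\bra{\hA\beta}{2}V\ket{\alpha}{2}]=\hA.
\end{aligned}
\end{equation}
The left side is self-adjoint. Hence $\hA=\hA^{*}=[\hA\hA]$ is a $C^{*}$-algebra, and it is nondegenerate by \eqref{eq:nondeg}. It is a $\hb$-module and an $\alpha$-module, because \eqref{eq:kets} gives $\hA\rho_{\hb}(\fB)\subseteq\hA$ and $\hA^{*}\rho_{\alpha}(\fB^{\dagger})\subseteq\hA^{*}$. Now \eqref{eq:first} and \eqref{eq:star} show that $\hD(\hA)\subseteq\hA\fp{\hb}{\alpha}\hA$. This fiber product is nondegenerate, since $[\hD(\hA)\ket{\alpha}{2}H]=[\ket{\alpha}{2}\hA H]=H_{s}$.

\smallskip
\emph{The morphism conditions.} Put $J=V^{*}\ket{\alpha}{1}$. By \eqref{eq:ops}, we have $\hD(a)j=ja$ for $a\in\hA$ and $j\in J$. By \eqref{eq:ketmor} and \eqref{eq:int},
\[
 J\subseteq\cL\big(H_{\hb},(H_{s})_{\hb\rt\hb}\big)\cap\cL\big(H_{\alpha},(H_{s})_{\alpha\lt\alpha}\big),\qquad[J\hb]=\hb\rt\hb,\qquad[J\alpha]=\alpha\lt\alpha.
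\]
This is condition (ii) of Definition \ref{def:hopf}.

\smallskip
\emph{Coassociativity.} Let $a\in\hA$. By Lemma \ref{lem:functor},
\begin{align*}
 (\hD\ast\Id)(\hD(a))R&=Ra\quad\text{for }R\in[(J\otimes1)J],\\
 (\Id\ast\hD)(\hD(a))R&=Ra\quad\text{for }R\in[(1\otimes J)J].
\end{align*}
The operators in $(J\otimes1)J$ have total ranges in $H_{ss}$, so it suffices to see that the two spaces coincide. For $j=V^{*}\ket{\xi}{1}$ and $j'=V^{*}\ket{\xi'}{1}$, we get from \eqref{eq:ops} and Lemma \ref{lem:13}(i)
\begin{align*}
 V_{23}V_{12}(j\otimes1)j'&=(\ket{\xi}{1}\otimes1)\ket{\xi'}{1}=\bigket{\ket{\xi}{1}\xi'},\\
 V_{12}V_{13}V_{23}(1\otimes j)j'&=(V\ket{\xi}{2}\otimes1)\ket{\xi'}{1}=\bigket{V\ket{\xi}{2}\xi'}.
\end{align*}
The unitaries on the left are equal. The right sides have the same closed span because $V(\alpha\lt\alpha)=\alpha\rt\alpha$. This proves the assertion on the first tuple.

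Applying it to $V^{op}$ (Lemma \ref{lem:op}) shows that $A=A^{*}$ and that $(\fb^{\dagger},H,A,\beta,\alpha,\Sigma\Delta(\cdot)\Sigma)$ is a concrete Hopf $C^{*}$-bimodule. Its flip is the second tuple.
\end{proof}

We close by noting that \eqref{eq:star} is exactly the condition required.

\begin{remark}
Let $V$ be any $C^{*}$-pseudo-multiplicative unitary. The proof above used regularity only through \eqref{eq:star}. Conversely, $[(1\otimes V\ket{\alpha}{2})\ket{\alpha}{2}]=[(1\otimes\ket{\alpha}{1})\ket{\alpha}{2}]$ by \eqref{eq:ops} and \eqref{eq:int}. The adjoint of \eqref{eq:slice} and Lemma \ref{lem:13}(i) therefore give, as in \cite{T1},
\[
 [\hD(\hA)\ket{\alpha}{2}]=[\bra{\beta}{3}V_{13}(1\otimes\ket{\alpha}{1})\ket{\alpha}{2}]=[\bra{\beta}{3}(\ket{\alpha}{2}\otimes1)V\ket{\alpha}{2}]=[\ket{\alpha}{2}\hA].
\]
So three conditions are equivalent: \eqref{eq:star} holds; $\hA=\hA^{*}$; the first tuple in Theorem \ref{thm:main} is a concrete Hopf $C^{*}$-bimodule.

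Multiplying \eqref{eq:second} by $\bra{\beta}{2}V$, as in \eqref{eq:cstar}, gives $\hA=[\bra{\beta}{2}V(1\otimes C^{*})V^{*}\ket{\beta}{2}]$. The theorem thus remains true whenever $C=C^{*}$. We do not claim this extension as new. To our recollection, the published version of \cite{T2} obtains it from a formula of this kind, and for multiplicative unitaries the weakening of regularity goes back to Baaj \cite{Ba}.
\end{remark}

\end{document}
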